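\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Co}{\mathrm{Co}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Uniqueness of 4D $\mathcal N=4$ String Islands}\\[8mm]
{\bf Abstract}
\end{center}
Cyclic asymmetric orbifolds of the heterotic and type II strings give a large family of four-dimensional
$\mathcal N=4$ string islands. Parra De Freitas and Tarazi classified their charge lattices, showed that these
close under the Atkin--Lehner operations expected of S-duality, and conjectured that the symmetry and the
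charge lattice determine the worldsheet CFT. We prove this conjecture, including the operator products, for
all 22 heterotic and 21 type II symmetries in their classification. Up to spacetime parity, the theory with a
given charge lattice is independent of the shift, of the gluing of the Narain lattice, and of the choice
between IIA and IIB. The family therefore has exactly 509 members. The proof determines the action of the
automorphisms of the left-moving chiral algebra on its modules. Up to an overall sign, every isometry of the
fusion group is realized, with either parity in type II, except for one heterotic and one type II symmetry of
order twenty. These two are proposed S-duals, and their obstructions provide a new test of the duality.

\tableofcontents

\section{Introduction}

A string island is a perturbative vacuum whose only modulus is the dilaton~\cite{DH}. In four dimensions with
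sixteen supercharges, its low-energy theory is pure $\mathcal N=4$ supergravity. The massless spectrum
therefore cannot tell two islands apart. To count them, and to say which one is reached by a duality, one has
to decide when two worldsheet constructions define the same theory.

Two recent works constructed such islands systematically, using symmetries of the Leech lattice in the
heterotic case and of root lattices in the type II case. Aldazabal et al.~\cite{A2}, extending~\cite{A1},
verified the operator interpretation of selected models and counted the members of their archipelagos by
classes of shift vectors. Parra De Freitas and Tarazi~\cite{PT} considered the 43 symmetries that satisfy level
matching before the shift is added, and organized the models by their charge lattices. They found by computer
that these lattices fill complete genera and close under Atkin--Lehner operations, extending the S-dualities
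of CHL models~\cite{PV}.

The two ways of counting disagree. The tables of~\cite{PT} contain 4888 shift classes but only 509 pairs of a
symmetry and a charge lattice, and only the second count matches between dual frames. This led to the
conjecture~\cite{PT} that, for a fixed symmetry, shifts with isometric charge lattices give the same CFT. The
direct evidence was an equality of unrefined one-loop partition functions for one symmetry, of order
twenty-three. Operator products were not compared, and inequivalent gluings of the Narain lattice were set
aside.

We prove the conjecture by studying the left-moving chiral algebra, which is common to all the islands of an
archipelago. Several of our tools come from the theory of holomorphic vertex operator algebras. The counting
of gluings by double cosets is due to H\"ohn~\cite{Hoehn} and was developed in~\cite{Moriwaki,MR}.
Automorphism groups of orbifold algebras were found by orbit and stabilizer arguments
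in~\cite{Shimakura,LS,BLS,Kondo}. The closest of these results is Kondo's determination of the group for the
class $23A$~\cite{Kondo}. To our knowledge the other 42 cases, which all have composite order, have not been
treated. We also realize self-dualities as Weyl reflections of an enhanced $SU(2)$, an idea used
in~\cite{PPV} and, at order twenty-three, in~\cite{PT}.

\subsection*{Overview of main results and their consequences}

Fix one of the 43 symmetries, of order $n$. Consider all its orbifolds with shifts of exact order $n$, allowing
every invariant lattice, every gluing of the Narain lattice and, in type II, both GSO projections. Let $K$ be
the dual of the electric charge lattice. We show that $K$ ranges over a complete genus, and that
\begin{equation}\label{eq:main}
 \boxed{\ \text{two such theories are isomorphic, up to spacetime parity}
 \iff K_1\simeq K_2.\ }
\end{equation}
The isomorphisms preserve operator products and worldsheet supercurrents. Different symmetries give
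non-isomorphic theories.

With the class numbers computed in~\cite{PT}, this gives exactly 322 heterotic and 187 type II islands. The
Atkin--Lehner pairings of lattices found there become bijections between worldsheet theories, with 201 orbits.
In particular, every mismatch of shift multiplicities between dual frames disappears. For example, the three
heterotic $9B$ orbifolds are one CFT, as their proposed duality with the island of~\cite{DH} requires.

The proof also gives a test of S-duality that the charge lattices cannot supply. For 41 symmetries,
the automorphisms of the left movers and the overall sign of the charges already identify all gluings. For
$\mathrm{HET}(-20C)$ and $\mathrm{II}(D_6)$ they leave two classes, distinguished by a sign, and a further
isometry of $K$ is needed to identify them. These two descriptions form one of the proposed duality orbits.
The sign is a spinor norm at the prime five in the heterotic frame, and involves the GSO projection in the
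type II frame. We compare the two signs on a subgroup of index at most two in $O(K)$ and find that they agree.
S-duality itself remains a conjecture.

Section~\ref{sec:gluing} rewrites the orbifolds as simple current extensions. Section~\ref{sec:aut} reduces
their equivalence to a question about lattice automorphisms, which Section~\ref{sec:results} answers for every
symmetry. Section~\ref{sec:discussion} lists what remains open. The appendices give the facts about
discriminant forms and the Conway group that are used in individual cases.

\section{Construction of islands by gluing}
\label{sec:gluing}

In this section we replace the Narain lattice and the shift by a single gluing map. All lattices are positive
definite, so our $I$ and $K$ are the $I^+$ and $K^+$ of~\cite{PT}. An even lattice $L$ has chiral algebra
$V_L$ and discriminant group $A_L=L^*/L$, with quadratic form $q(x)=x^2/2\bmod1$ and pairing $(x,y)\bmod 1$.

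\subsection{The left-moving chiral algebra}

Let $g$ be an isometry of the Leech lattice $\Lambda$ or of $E_8$, with rank-two fixed lattice $F$ and
coinvariant lattice $N=F^\perp$. We identify $A_N$ with $A_F$, with the sign of $q$ reversed. The 22 heterotic
classes are listed in Table~\ref{tab:het}. The 21 type II descriptions, recalled in Section~\ref{sec:II},
include a lift $\tilde g\in\operatorname{Spin}(6)$ with no invariant spinor. Define
\begin{equation}
 (V,\cV)=\begin{cases}
 (V_N,\ V_\Lambda),&\text{heterotic},\\
 (V_N\otimes V_{E_8},\ V_{E_8}\otimes V_{E_8}),&\text{type II}.
 \end{cases}
\end{equation}
Here $V$ is the left-moving chiral algebra of the parent torus, and $\cV$ is an auxiliary holomorphic
extension of $V\otimes V_F$.

In type II we have used the bosonic string map~\cite{LSW}, which encodes the GSO-projected fermions in the
last factor $V_{E_8}$. The internal fermions generate $\mathfrak{so}(6)\subset\mathfrak e_8$, and the
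light-cone spectrum is read off from the decomposition under the commuting $\mathfrak{so}(10)$. The internal
supercurrent appears as a vector of $\mathfrak{so}(10)$. \emph{All type II isomorphisms below are required to
preserve this $\mathfrak{so}(10)$ and this multiplet.} They are thus isomorphisms of superconformal theories,
Ramond sectors included. An automorphism acts on the multiplet by an element of $O(10)$, whose determinant we
call its \emph{parity}.

Let $\hat g$ be the standard lift of $g$ to $\cV$, which acts trivially on $V_F$, multiplied by $\tilde g$ in
type II. For the symmetries of~\cite{PT}, it has order $n$ and satisfies level matching. Set
\begin{equation}
 \cW=V^{\hat g}.
\end{equation}
We use two general results. All irreducible modules of a cyclic orbifold subalgebra of $V_L$ are simple
currents if the symmetry acts trivially on $A_L$~\cite{Lam}. For a level-matched automorphism of order $n$ of a
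holomorphic algebra, the invariant subalgebra has fusion group $\Z_n^2$ with quadratic form $ij/n$~\cite{EMS}.
Since $\cV^{\hat g}$ is obtained by gluing $\cW$ to $V_F$ along $A_F$, the modules $\cW^a$ are labelled by
\begin{equation}\label{eq:A}
 A=A_N\oplus\Z_ne\oplus\Z_nf,\qquad q(x+ie+jf)=q(x)+\frac{ij}{n}.
\end{equation}
The module $x+ie+jf$ lies in the $\hat g^j$-twisted sector, and $q$ is its weight modulo one. The algebra $V$
is the extension of $\cW$ by $H=\langle e\rangle$. Also $nq=0$. Indeed, if $x\in F^*$ is the projection of a
lattice vector $\alpha$, then $nx^2=\sum_{j=0}^{n-1}\alpha\cdot g^j\alpha$, which is even because $\hat g^n=1$.

\subsection{Shifts and gluing maps}

A Narain lattice is obtained by gluing $N$ to a rank-six lattice $I$ along an isometry $\gamma:A_N\to A_I$.
The shifts $v$ of~\cite{PT} satisfy $nv\in I$ and $nv^2/2\in\Z$, and have exact order $n$ modulo $I^*$. The
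electric charge lattice is dual to the kernel $K=\{x\in I:x\cdot v\in\Z\}$.

Choose $e'\in I$ with $e'\cdot v\equiv1/n$. Adding a multiple of $e'$ to $v$ does not change the orbifold, and
allows us to take $q(v)=0$. Then $e'$ and $v$ span a copy of $\Z_n^2$ in $A_K$ with quadratic form $ij/n$,
whose orthogonal complement is identified with $A_I$. Thus
\begin{equation}\label{eq:phi}
 \phi:A\longrightarrow A_K,\qquad \phi(x+ie+jf)=\gamma(x)+ie'+jv
\end{equation}
is an isometry. The orbifold generator acts by monodromy around the simple current $(f,v)$ of
$\cW\otimes\overline{V_K}$. The invariant untwisted states are the pairs $(a,\phi(a))$ with $a\in H^\perp$,
and the twisted sectors are their products with powers of this current. The orbifold is therefore
\begin{equation}\label{eq:T}
 \mathcal T(K,\phi)=\bigoplus_{a\in A}\cW^a\otimes\overline{V_{K+\phi(a)}},
\end{equation}
tensored with the untwisted right-moving fermions. An extension by a group of simple currents of integer spin
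exists, and its operator products are unique up to isomorphism~\cite{EMS,Kong}. In particular, all these
orbifolds are consistent CFTs.

Conversely, let $K$ be any even lattice of rank six with an isometry $\phi:A\to A_K$. Put $I=K+\Z\phi(e)$ and
let $v$ represent $\phi(f)$. This shift is allowed, has kernel $K$, and reproduces~\eqref{eq:phi}. Hence every
lattice of rank six with discriminant form $A$ occurs, which explains the complete genera found in~\cite{PT}.

\subsection{Equivalent gluings}

Composing $\phi$ with an automorphism of $\cW$ or an isometry of $K$ gives an isomorphic theory. An isometry of
determinant $-1$ preserves the right-moving GSO projection when it is combined with a reflection of spacetime.
In type II the same holds for a left-moving automorphism of parity $-1$, so either operation alone exchanges
IIA and IIB. Up to spacetime parity, the choices for fixed $K$ are thus permuted simply transitively by
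\begin{equation}
 \cG=O(A)\quad\text{(heterotic)},\qquad \cG=O(A)\times\{\pm\}\quad\text{(type II)}.
\end{equation}
Let $G\subset\cG$ be the image of the automorphism group of $\cW$, with the last factor recording parity. The
group $O(K)$ maps to $\cG$ with the last factor recording the determinant. It always contains $-1$, which gives
the central element $-1_A$ with sign $+$. Put $\widehat G=\langle G,-1_A\rangle$. Since the charge lattice is
an invariant of the theory, \eqref{eq:main} will follow from
\begin{equation}\label{eq:goal}
 \widehat G\cdot O(K)=\cG\qquad\text{for every $K$ in the genus}.
\end{equation}

\section{Automorphisms of the chiral algebra}
\label{sec:aut}

Call a cyclic isotropic subgroup of order $n$ in $A$ a \emph{null line}. We first find the stabilizer of the
null line $H$ in $G$, and then show that $G$ is transitive on null lines.

It is convenient to work one prime at a time. For $p\mid n$, let $m$ be the largest power of $p$ dividing $n$.
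On the $p$-part $A_p=A_{N,p}\oplus\Z_me_p\oplus\Z_mf_p$ we use the $\Z_m$-valued forms $Q=mq$ and
$B=m(\cdot,\cdot)$, with $B(e_p,f_p)=1$. For $y\in A_{N,p}$, and for $Q(a)$ and $u$ units, define
\begin{equation}
 \begin{gathered}
 E(e_p,y)z=z+B(z,e_p)y-B(z,y)e_p-Q(y)B(z,e_p)e_p,\\
 \sigma_a(z)=z-\frac{B(z,a)}{Q(a)}\,a,\qquad \tau_u=\sigma_{ue_p+f_p}.
 \end{gathered}
\end{equation}
The maps $E(e_p,y)$, and likewise $E(f_p,y)$, are Eichler transvections~\cite{Eichler}. For
$k\in\Z_n^\times$, let $[k]$ act by $f\mapsto kf$ and $e\mapsto k^{-1}e$, and let $[k]_m$ act in this way on
$A_p$ alone. In type II, elements written without a sign have sign $+$.

\subsection{Automorphisms inherited from the torus}

The stabilizer of $H$ in $\cG$ is the semidirect product of the transvections $E(e_p,y)$ with
\begin{equation}
 \Delta=O(A_N)\times\Z_n^\times\qquad\text{(times $\{\pm\}$ in type II)}.
\end{equation}
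Indeed, an isometry that acts trivially on $H$ and on $H^\perp/H$ is determined by a homomorphism $A_N\to H$,
and the transvections give all such homomorphisms.

These transvections lie in $G$, by an argument of~\cite{BLS}. For $y\in N^*$, the left-moving translation by
$(1-g)^{-1}y$ commutes with $\hat g$ up to the translation by $\pm y$. The latter is trivial on $V$, and is the
phase $e^{\pm2\pi i(x,y)}$ on the $V$-module labelled by $x$. We obtain an automorphism of $\cW$ that shifts the
$\hat g$-eigenvalues on that module by this phase, as required.

The stabilizer of $H$ in $\widehat G$ is therefore determined by
\begin{equation}
 P=\widehat G\cap\Delta.
\end{equation}
Suppose that $h\in O(N)$ satisfies $hgh^{-1}=g^k$ and, in type II, also conjugates $\tilde g$ to $\tilde g^k$.
All lifts of $g^k$ to $V_N$ are conjugate by translations, so $h$ has a lift that normalizes
$\langle\hat g\rangle$. Writing $\bar h$ for the action on $A_N$, we obtain
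\begin{equation}\label{eq:normalizer}
 \bar h\,[k]\in G\cap\Delta\qquad\text{(with sign $\det h$ in type II)}.
\end{equation}
Every element of $G\cap\Delta$ arises in this way. An automorphism of $\cW$ that preserves $H$ extends to $V$
and normalizes $\langle\hat g\rangle$~\cite{Shimakura}, and its action on the free bosons is the required $h$.

\subsection{Twisted ground states and reflections}

Let $\prod_dd^{\,b_d}$ be the frame shape of $g$ in the heterotic case. In type II, take the quotient of its
frame shapes on the vector and the spinor of $SO(8)$. This is the threshold frame shape of~\cite{PT}, because
$\det_{\mathbf4}(1-\tilde g)=\operatorname{tr}_{\mathbf8_v}g-\operatorname{tr}_{\mathbf8_s}\tilde g$. In both
cases the light-cone oscillators in the $\hat g^j$-twisted sector have vacuum energy $-\delta(j)$, where
\begin{equation}
 \delta(j)=\frac1{24}\sum_db_d\,\frac{\gcd(d,j)^2}{d}.
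\end{equation}
This bound on the energy is attained at zero momentum if $\hat g^j$ is a standard lift.

The element $\hat g_p=\hat g^{n/m}$ is always a standard lift. To see this, put $j=n/m$. On momenta fixed by
$g^j$, it acts by a $g$-invariant character $\chi$ with values $\pm1$, trivial on $F$. If $m$ is odd,
$\chi^m=1$ gives $\chi=1$. Otherwise $j$ is odd, and
$\chi(\alpha)=\chi(\alpha+g\alpha+\dots+g^{j-1}\alpha)=1$.

Now consider the heterotic case, where $\cW$ has no currents. Suppose that $\cW^a$ has lowest weight $\rho$
with $0<\rho<1$. Introduce a chiral boson $X$ and extend by the simple current $\cW^a\otimes e^{i\alpha X}$,
where $\alpha^2/2=1-\rho$. The currents of the extension form a Lie algebra of rank one, so they generate
$SU(2)$ at the integer level $\kappa=1/(1-\rho)$. The nonzero state $(J^+_{-1})^\kappa|0\rangle$ has weight
$\kappa$, all of which is carried by its momentum. Hence $\kappa a=0$.

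The Weyl reflection reverses $\partial X$, and so restricts to an automorphism of the commutant $\cW$. Being
inner, it preserves each module $\bigoplus_j\cW^{z+ja}\otimes e^{i(\beta+j\alpha)X}$ of the extension, where
$\alpha\beta\equiv-(z,a)$. It sends $\beta$ to $-\beta=\beta-\kappa(\alpha\beta)\alpha$, so its action on $A$ is
$z\mapsto z+\kappa(z,a)a$.

If $\delta(n/m)>0$, we apply this to the $\hat g_p$-twisted ground state, which has $a=ie+(n/m)f$. Then
$mq(a)=0$ gives $\kappa\mid m$, and $\kappa a=0$ gives $m\mid\kappa$. Thus $a\in\langle e_p,f_p\rangle$ and
$Q(a)=-1$, so that
\begin{equation}\label{eq:weyl}
 \delta(n/m)>0\quad\Longrightarrow\quad\tau_u\in G\ \text{ for some $u$ with $-u$ a square modulo $m$}.
\end{equation}
For $m=2,3,8$ this means $u=-1$.

\subsection{Unshifted orbifolds}
\label{sec:unshifted}

Let $H^{(p)}$ be the null line obtained from $H$ by replacing $e_p$ with $f_p$. We claim that, for every
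symmetry and every $p\mid n$,
\begin{equation}\label{eq:swap}
 \text{some $\alpha_p\in G$ maps $H$ to $H^{(p)}$}.
\end{equation}
In the heterotic case with $\delta(n/m)>0$ this follows from~\eqref{eq:weyl}. In the remaining cases, let
$\cV'$ be the extension of $\cV^{\hat g}$ by $H^{(p)}$, which is the orbifold of $\cV$ by $\hat g_p$. The
grading by $H^{(p)}$ defines an automorphism $g'$ of order $n$, with invariant subalgebra $\cV^{\hat g}$. It
suffices to show that $(\cV',\langle g'\rangle)\simeq(\cV,\langle\hat g\rangle)$. Such an isomorphism preserves
the span of the two invariant free bosons, and restricts to the required automorphism of their commutant $\cW$
in the invariant subalgebra.

\paragraph{The heterotic orbifold.}
M\"oller and Scheithauer~\cite{MS} proved that a level-matched orbifold of order $m$ of a holomorphic $c=24$
theory, with twisted sectors of positive weight, obeys
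\begin{equation}
 \dim\cV'_1\leq24+\sum_{j\mid m}c_m(j)\dim\cV_1^{\hat g_p^{\,j}},\qquad
 \sum_{j\mid m}c_m(j)\gcd(d,j)=\frac md\quad(d\mid m).
\end{equation}
Inserting the frame shape of $g^{n/m}$, the bound becomes $24+24m\,\delta(n/m)\leq24$. A holomorphic $c=24$
theory with $0<\dim\cV_1'\leq24$ is $V_\Lambda$~\cite{DM}. Since $\cV'$ contains $V_F$, we have
$\cV'\simeq\cV$.

\paragraph{The type II orbifold.}
Pair two directions of $\mathfrak{so}(10)$ with the bosons of $F$. Removing the remaining $\mathfrak{so}(8)$
turns $\cV'$ into a holomorphic $N=1$ theory with $c=12$. There are three holomorphic fermionic theories at this
central charge~\cite{CDR}: the Conway module, which has no free fermions, $V_{E_8}$ with eight free fermions,
and twenty-four free fermions. Ours has at least two free fermions.

It also has Ramond ground states of weight $1/2$. In the $\hat g_p$-twisted Ramond sector, bosons and fermions
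have the same moding, so the zero-momentum ground states have weight $c/24$. They are level matched and hence
survive the orbifold projection. Both chiralities occur, because of the fermion zero modes along $F$. This
excludes twenty-four free fermions, whose Ramond ground states have weight $3/2$.

There are thus eight free fermions. Their superpartners commute, since a nonabelian supersymmetric current
algebra forces $L_0>c/24$ in the Ramond sector of a unitary theory~\cite{KT}. Eight free supermultiplets
exhaust the central charge, so $\cV'\simeq\cV$ with its standard supercurrent.

\paragraph{Identifying the symmetry.}
The automorphism $g'$ fixes exactly two free bosons. Their momentum lattice is $F$, because the commutant of
$\cW$ in $\cV'$ is $V_F$, and $g'$ is trivial on $V_F$. Hence $g'$ is a standard lift, of order $n$, of a
lattice symmetry with fixed lattice isometric to $F$. In type II it fixes no Ramond ground state, since
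$\cV^{\hat g}$ has none.

It follows that $g'$ is again one of our symmetries. The six further rank-two classes in the Harada--Lang
list~\cite{HL}, reproduced in~\cite{PT}, have fixed lattices that are absent from Table~\ref{tab:het}. In type
II, the rank-six parabolic sublattices of $E_8$ have distinct discriminant forms, so $F$ determines $N$. The
further Carter classes~\cite{Carter} with our lattices $N$ are $2A_3$, $A_5+A_1$, $D_4+A_2$ and $D_5+A_1$, and
both lifts of each fix a spinor.

The pair $(n,F)$ determines the symmetry, except in four cases:
\begin{center}
\begin{tabular}{cclclc}
\toprule
$n$&$m$&First&$\delta(n/m)$&Second&$\delta(j)$ for $j\mid n/m$\\
\midrule
12&4&$-12D$&$1/4$&$-12K$&$1/12,\ 0$\\
6&2&$3A_2$&$1/2$&$E_6(a_2)$&$1/6,\ 0$\\
12&3&$D_4+2A_1$&$1/3$&$D_6(a_2)$&$1/12,\ 1/6,\ 0$\\
12&4&$D_4(a_1)+A_2$ (I)&$1/4$&$D_4(a_1)+A_2$ (II)&$1/12,\ 0$\\
\bottomrule
\end{tabular}
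\end{center}
In each row the two algebras $\cW$ are different, as the indicated prime power $m$ shows. The first has a
module with a state of light-cone energy $-1/m$. Such a module has $q(a)=-1/m$. Since $Q$ takes no unit value
on $A_{N,p}$ in these cases, it lies in a $\hat g^j$-twisted sector with $p\nmid j$. For the second symmetry
all these sectors have $\delta(j)<1/m$, so no such state exists. As $g'$ and $\hat g$ define the same $\cW$,
they generate conjugate groups. This proves~\eqref{eq:swap}.

\subsection{Summary of the reduction}

Conjugating the transvections along $H$ by $\alpha_p$ shows that $E(f_p,y)\in G$. Thus $G$ contains the group
$\cE$ generated by all $E(e_p,y)$ and $E(f_p,y)$.

Let $x+ie_p+jf_p$ generate the $p$-part of a null line. If $i$ or $j$ is a unit, a transvection removes $x$,
and isotropy leaves a multiple of $e_p$ or of $f_p$. If neither is a unit, $x$ has order $m$. There is then a
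$y$ with $B(x,y)$ a unit, and $E(e_p,y)$ makes $i$ a unit. If we arrive at $\langle f_p\rangle$, we apply
$\alpha_p^{-1}$, which preserves $\langle e_{p'}\rangle$ for all $p'\neq p$. Treating the primes in turn, we
move any null line to $H$. Hence $G$ is transitive on null lines, and
\begin{equation}\label{eq:index}
 \boxed{[\cG:\widehat G]=[\Delta:P].}
\end{equation}
Transitivity also shows that $\cW$ determines the pair $(V,\langle\hat g\rangle)$. Since $\cW$ is the full
left-moving chiral algebra of~\eqref{eq:T}, different symmetries give different theories.

The transvections supply further elements of $P$. For $x\in A_{N,p}$ with $u=Q(x)$ a unit,
\begin{equation}\label{eq:three}
 E(e_p,x)\,E(f_p,u^{-1}x)\,E(e_p,x)=\sigma_x\tau_u.
\end{equation}
Both sides send $e_p\mapsto-u^{-1}f_p$ and $f_p\mapsto-ue_p$, and act as $\sigma_x$ on $A_{N,p}$. Multiplying
two such relations gives
\begin{equation}\label{eq:pair}
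 \sigma_x\sigma_y\,[Q(y)/Q(x)]_m\in P.
\end{equation}
In particular, $P$ contains all squares $[k^2]_m$ whenever such an $x$ exists.

\section{Explicit results}
\label{sec:results}

\subsection{General results}

We show in the following subsections that
\begin{equation}\label{eq:result}
 \boxed{[\cG:\widehat G]=\begin{cases}
 2,&\text{for }\mathrm{HET}(-20C)\text{ and }\mathrm{II}(D_6),\\
 1,&\text{for the other 41 descriptions}.\end{cases}}
\end{equation}
For the two exceptions we then exhibit, for every $K$, an isometry whose image lies outside $\widehat G$.
Together these statements prove~\eqref{eq:goal}, and hence~\eqref{eq:main}.

\subsection{Type II islands}
\label{sec:II}

The coinvariant lattice is one of the root lattices
\begin{equation}
 \begin{gathered}
 D_6,\quad E_6,\quad A_6,\quad D_5+A_1,\quad D_4+A_2,\quad A_4+A_2,\\
 A_4+2A_1,\quad A_3+A_2+A_1,\quad 2A_2+2A_1,
 \end{gathered}
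\end{equation}
and $g$ is an element of its Weyl group without fixed vectors. In each case the diagram automorphisms induce
all of $O(A_N)$. The Weyl conjugacy class of such an element is determined by its characteristic polynomials
on the irreducible components~\cite{Carter}. For our classes it is therefore preserved by diagram automorphisms
and by $g\mapsto g^k$. For each $k\in\Z_n^\times$ and each element of $O(A_N)$, we thus find $h\in O(N)$ that
induces this element and satisfies $hgh^{-1}=g^k$. It conjugates $\tilde g$ to $\pm\tilde g^k$, and we need
the sign to be $+$.

The centralizer of $g$ in $O(6)$ is a product of unitary groups with the orthogonal group of its $(-1)$-eigenspace.
Its elements of determinant $+1$ fix $\tilde g$, and those of determinant $-1$ send $\tilde g$ to $-\tilde g$.

\paragraph{Symmetries without eigenvalue $-1$.}
These are $3A_2$, $E_6(a_2)$, $E_6$, $D_6(a_1)$ and $A_6$, together with the two lifts each of $E_6(a_1)$,
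$D_4(a_1)+A_2$ and $A_4+A_2$. The trace of $\tilde g$ on $\mathbf4\oplus\bar{\mathbf4}$ is nonzero, since its
square is $\det(1+g)$. It is rational, because the threshold frame shapes are integral~\cite{PT}, and so equals
the trace of $\tilde g^k$. The sign is therefore $+$.

\paragraph{Symmetries with eigenvalue $-1$.}
The classes $6A_1$, $A_2+4A_1$, $A_3+3A_1$, $D_4+2A_1$, $2A_2+2A_1$, $A_4+2A_1$, $A_3+A_2+A_1$ and
$D_5(a_1)+A_1$ commute with the reflection in an $A_1$ summand. The class $D_6(a_2)$ consists of two negative
three-cycles, and commutes with the odd permutation that exchanges them. In each case a Weyl element of
determinant $-1$ centralizes $g$. It makes the two lifts conjugate, and can be used to correct the sign. The
only remaining class is $D_6$, which is treated in Section~\ref{sec:twenty}.

\paragraph{Equivalence of IIA and IIB.}
For these twenty descriptions, \eqref{eq:normalizer} now shows that $G\cap\Delta$ projects onto
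$O(A_N)\times\Z_n^\times$. An $h$ that inverts $\tilde g$ has determinant $-1$, since it differs from a
reflection of all three rotation planes by an element that fixes $\tilde g$. Thus $G$ contains $-1_A$ with sign
$-$. Since $\widehat G$ also contains it with sign $+$, we conclude that $P=\Delta$.

\subsection{Heterotic islands}
\label{sec:het}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcll}
\toprule
$F$&Index&\multicolumn{2}{l}{Classes and frame shapes}\\
\midrule
$(4,1,6)$&1&$23A:\ 1\,23$&\\
$(4,1,4)$&1&$15E:\ 1^23^{-1}5^{-1}15^2$&$-30E:\ 2\,3\,5\,6^{-1}10^{-1}30$\\
$(4,2,8)$&1&$-14B:\ 1^{-1}2^27^{-1}14^2$&$-28A:\ 1\,2^{-1}4\,7\,14^{-1}28$\\
$(4,2,6)$&1&$20C:\ 1\,2\,4^{-1}5^{-1}10\,20$&\\
$(4,0,6)$&1&$24F:\ 1\,3^{-1}4\,6\,8^{-1}24$&\\
$(6,0,12)$&2&$-24F:\ 1^{-1}2\,3\,4\,8^{-1}24$&\\
$(8,2,8)$&2&$30D:\ 1\,3^{-1}5^{-1}6\,10\,15$&\\
$(4,2,16)$&2&$-30D:\ 1^{-1}2\,3\,5\,15^{-1}30$&\\
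\midrule
$(4,2,4)$&1&$-6F:\ 1\,2^{-2}3^{-3}6^6$&$18C:\ 1\,2\,6^{-1}9^{-1}18^2$\\
&&$-12D:\ 1^{-1}2\,3^34^{-1}6^{-3}12^3$&$-12K:\ 1^32^{-1}3^{-1}4^{-1}6^{-1}12^3$\\
$(6,3,6)$&1&$9B:\ 3^{-1}9^3$&$-18B:\ 1^22^{-1}3^{-1}9\,18$\\
$(12,6,12)$&6&$-18C:\ 1^{-1}2^26^{-1}9\,18$&\\
$(8,4,8)$&2&$12G:\ 2^{-1}4^26^{-1}12^2$&\\
\midrule
$(4,0,4)$&1&$8D:\ 4^{-2}8^4$&$-16B:\ 1^22^{-1}8^{-1}16^2$\\
$(6,0,6)$&2&$12H:\ 1^{-1}2^33^{-1}4^{-2}6\,12^2$&\\
$(10,0,10)$&2&$-20C:\ 1^{-1}2^24^{-1}5\,20$&\\
\bottomrule
\end{tabular}
\caption{The heterotic symmetries~\cite{HL,PT}. The triple $(a,b,c)$ denotes the Gram matrix with diagonal
entries $a,c$ and off-diagonal entry $b$. The second column is $[O(A_N):O(F)]$, from
Appendix~\ref{app:forms}. The lower two blocks contain the hexagonal and the square lattices.}
\label{tab:het}
\end{table}

We begin with three general observations. First, $-1\in O(N)$ and $-1_A$ show that $P$ contains both
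$-1\in O(A_N)$ and $[-1]$.

Second, all classes of $\Co_1$ are rational, apart from some of orders 23 and 39~\cite{Atlas}. For $n\neq23$,
each generator $g^k$ is therefore conjugate in $\Co_0$ to $\pm g$. The sign is $+$ unless $g$ and $-g$ have
the same frame shape, which happens only for $8D$ and $12G$. For $23A$, the squares $k$ are realized in
$M_{24}$, and $-1$ is a nonsquare. Leaving $8D$ and $12G$ aside for the moment, $P$ thus projects onto
$\Z_n^\times$, and it suffices to prove that $O(A_N)\subset P$.

Third, \emph{an element of $\Co_0$ that centralizes $g$ preserves the orientation of $F$, and one that inverts
$g$ reverses it.} The group $\Co_0$ is perfect with trivial Schur multiplier, so it lifts to
$\operatorname{Spin}(24)$. Centralizers of elements in this simply connected group are connected, which gives
the first statement. For the second, place the lift of $g$ in a maximal torus with $F$ as one of its twelve
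planes, and compare with the element that reflects all twelve. Consequently, $P$ contains a reflection of $F$
whenever $g$ is conjugate to its inverse.

Below, $\beta_1,\beta_2$ is the basis of $F$ used in Table~\ref{tab:het}.

\paragraph{Rectangular, rhombic and oblique lattices.}
For $23A$, the group $O(A_N)$ is $\{\pm1\}$. For $15E$, $-30E$, $-14B$, $-28A$, $20C$ and $24F$, it is
generated by $-1$ and any reflection of $F$. These seven cases are complete. The other three need one element
outside $O(F)$.

For $-24F$ we have $\delta(3)=1/8$, and $x=\beta_1/2+\beta_2/4$ has $Q(x)=-1\bmod8$. Equations~\eqref{eq:weyl}
and~\eqref{eq:three} give $\sigma_x\in P$. It is $-1$ on the two-part and trivial on the three-part, so it lies
outside $O(F)$.

For $\pm30D$, the square $[-1]_5$ belongs to $P$, and hence so does $[-1]_3$. Since $\delta(10)=1/3$,
equations~\eqref{eq:weyl} and~\eqref{eq:three} show that $P$ contains the sign change on the three-part alone.
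This lies outside $O(F)$, whose reflections act nontrivially on the two-part.

\paragraph{Hexagonal lattices.}
Let $\omega$ be the rotation of order three, and $x$ the $p$-part of a shortest vector of $F^*$. If $Q(x)$ is a
unit, \eqref{eq:pair} with $y=\omega x$ puts the rotation of $A_{N,p}$ in $P$. This applies at $p=2$ for $-6F$,
$18C$ and $12G$, at $p=3$ for $9B$ and $-18B$, and at both primes for $-18C$. The rotation is trivial on any
remaining part of $A_N$. For $-12D$ and $-12K$, Appendix~\ref{app:conway} finds the rotation in the centralizer
of $g$. This completes the six cases of index one.

For $-18C$ we have $\delta(9)=1/2$, so~\eqref{eq:weyl} and~\eqref{eq:three} also give a reflection of the
two-part alone. Together with the two rotations and $O(F)$, it generates $O(A_N)$.

For $12G$, Appendix~\ref{app:conway} shows that $g$ is conjugate to its inverse, so $O(F)\subset P$. We have
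$\delta(4)=1/3$, and $Q=-1$ on the generator $(\beta_1+\beta_2)/3$ of the three-part. Hence $P$ contains the
sign change on this part, and so all of $O(A_N)$. Finally, \eqref{eq:pair} at $p=2$ with $y=(1+2\omega)x$ gives
$[3]_4\in P$, which generates $\Z_{12}^\times$ together with $[-1]$.

\paragraph{Square lattices.}
For $-16B$, Appendix~\ref{app:conway} finds a rotation of order four in the centralizer. Thus $\Delta$ is
generated by $-1_A$ and elements of $\Co_0$. These elements also normalize the group generated by $g^2$, which
has class $8D$ and the same fixed lattice, so that case follows as well.

For $12H$, comparison of eigenvalues shows that we may take $g=-h^2$ with $h$ of class $24F$. Then $h$
centralizes $g$ and rotates $F$ through a right angle, so $O(F)\subset P$. The missing generator is the
nontrivial isometry $s$ of $A_{N,2}\simeq\Z_2^2$. We construct it for $12H$ and $-20C$ together.

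Let $F'$ be the fixed lattice of $-g$, and $M\supset F\oplus F'$ that of $g^2$. The eigenvalues of $g^2$ on
$M^\perp$ have orders $p$ and $2p$, where $p=3$ or $5$. Since $\det M$ divides $\det(1-g^2)|_{M^\perp}$, it is
odd. Over the two-adic integers, $F'$ is therefore an orthogonal summand of $N$, and the two-parts of $A_F$ and
$A_{F'}$ are identified.

There is a vector $r\in F'$ with $r^2=4$ that pairs evenly with $F'$. For $-20C$, take the first basis vector
of $F'=(4,2,6)$. For $12H$, take the first basis vector of the fixed lattice $(4,0,6)$ of $h$, and use
$r\cdot\lambda=\frac12r\cdot(\lambda+h\lambda)$ for $\lambda\in F'$. Then $r/2\in N^*$. The reflection in $r$
preserves $N$, commutes with $g$, and induces $s$. Hence $s\in G$ in both cases, which completes $12H$.

\subsection{The order-twenty orbit}
\label{sec:twenty}

Write $\chi_5$ for the Legendre symbol modulo five. In both frames $A_{N,2}\simeq\Z_2^2$, its isometry group
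is $\langle s\rangle$, and $Q$ takes a unit value on it.

\paragraph{The type II frame.}
For the class $D_6$ we have $g=-\pi$, where $\pi$ cycles the first five coordinates. The lift generates
$\langle\Gamma\rangle\times\langle\tilde\pi\rangle$, where the product $\Gamma$ of the six gamma matrices has
order four and $\tilde\pi$ has order five. The normalizer in $O(D_6)$ is generated by $g$, the sign change of
the last coordinate, and a four-cycle that conjugates $\pi$ to $\pi^2$. By~\eqref{eq:normalizer}, the group $P$
is generated by
\begin{equation}
 (s[-1]_4,\,-),\qquad([-1]_4[2]_5,\,-),\qquad([-1]_4[-1]_5,\,+).
\end{equation}
It has order 16, whereas $\Delta$ has order 32. Thus $\widehat G$ is the kernel of a character
$\epsilon_{\rm II}$, given on $\Delta$ by
\begin{equation}\label{eq:epsII}
 \epsilon_{\rm II}(s^j[k],\pm)=\pm(-1)^j\chi_5(k).
\end{equation}

\paragraph{The heterotic frame.}
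The orthogonal group of a quadratic space over $\mathbb F_5$ has the character
\begin{equation}\label{eq:epshet}
 \epsilon(\sigma_a)=-\chi_5(Q(a)),
\end{equation}
which is the product of the determinant and the spinor norm. Let $\epsilon_{\rm het}$ be this character applied
to the action on $A_5$. It is trivial on $\cE$ and on $-1_A$, and equals $\chi_5(k)$ on $[k]$. For
$F=(10,0,10)$, it is $-1$ on the reflections in the axes and $+1$ on those in the diagonals. We claim that
$\widehat G=\ker\epsilon_{\rm het}$. By~\eqref{eq:three}, $\cE$ is already transitive on null lines, so
$\cG=\cE\Delta$ and it suffices to compare the two groups on $\Delta$.

The group $P$ contains $s$, the square $[-1]_5$, and therefore $[-1]_4$. An element of $\Co_0$ that inverts $g$
acts by reflections on both $F$ and $F'$. The reflections of $F'=(4,2,6)$ induce $s$ on the two-part, so the
reflection of $F$ must be a diagonal one. By~\eqref{eq:pair}, $P$ then also contains the axis reflections
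multiplied by $[2]_5$. These elements generate the kernel of $\epsilon_{\rm het}$ on $\Delta$.

Conversely, after multiplication by $s$ and $-1_A$ if necessary, an element of $P$ lies in $G$ and acts on
$A_N$ through $O(F)$. By~\eqref{eq:normalizer}, it is then $\bar h[k]$ for some $h\in\Co_0$. On $M^\perp$, the
eigenvalues of $g$ are the primitive fifth roots of unity, taken twice, and the primitive tenth and twentieth
roots, taken once. The centralizer of $g$ on this space is connected, so the determinant of $h$ there is the
sign of the permutation $\zeta\mapsto\zeta^k$ of these twenty eigenvalues. This sign is $\chi_5(k)$, and
$\det h=1$ gives
\begin{equation}
 \det h|_F\,\det h|_{F'}=\chi_5(k).
\end{equation}
The second factor is $-1$ exactly when $h$ induces $s$, that is, when it exchanges the axes of $F$. The
left-hand side is therefore $\epsilon_{\rm het}(\bar h)$, and $\epsilon_{\rm het}(\bar h[k])=1$. This proves
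the claim and completes~\eqref{eq:result}.

\paragraph{Kernels.}
The type II invariant lattice is $D_6$. The order-four part of a shift is an allowed shift of the order-four
island, which has a single kernel~\cite{PT}. In Cartesian coordinates this is
$\{x\in D_6:x_1+x_2+x_3+x_4+2x_5\equiv0\bmod4\}$. Rotating the first four coordinates by the normalized
Hadamard matrix brings it to the form
\begin{equation}
 K_4=\{(y,z)\in\Z^3\oplus\Z^3:\ z_1\equiv z_2\equiv z_3\equiv y_1+y_2+y_3\bmod2\}.
\end{equation}
Every type II kernel of order twenty is thus $K=\{x\in K_4:x\cdot w\equiv0\bmod5\}$ for a nonzero isotropic
$w\in\mathbb F_5^6$. The heterotic kernels are the Atkin--Lehner duals $\mathcal D_5(K)=(K+4K^*)(5)$~\cite{PT},
and have the same isometries.

\paragraph{S-duality action.}
Let $t$ act by a signed permutation of the $y_i$ and a signed permutation of the $z_i$, and suppose that
$tw=kw$. The group $O(K_4)$ has order 2304~\cite{PT} and so consists of these signed permutations. The elements
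$t$ therefore form the stabilizer of $K_4$ in $O(K)$. Its index is at most two, since $K$ has only two even
overlattices of index five. Writing $\operatorname{sgn}t$ for the sign of the underlying permutation, we claim
that
\begin{equation}\label{eq:match}
 \boxed{\epsilon_{\rm het}(t)=\epsilon_{\rm II}(t)=\operatorname{sgn}(t)\,\chi_5(k).}
\end{equation}

In the heterotic frame, $A_5=w^\perp/w$ with $Q(x)=x^2/2$. On $\mathbb F_5^6$, the
character~\eqref{eq:epshet} is $-1$ on transpositions and $+1$ on sign changes, so it equals
$\operatorname{sgn}t$. Passing to $w^\perp/w$ removes a hyperbolic plane with eigenvalues $k,k^{-1}$, which
contributes $\chi_5(k)$.

In the type II frame, $t$ acts on $A_5$ as $[k^{\pm1}]_5$. Modulo $\cE$ and $[-1]_4$, an isometry of
$A_2=A_{K_4}$ is either $1$ or $s$. These are distinguished by their action on the two-torsion subgroup modulo
$2A_2$, which is a copy of $A_{N,2}$. A transposition of the $y_i$ is a root reflection and acts trivially. A
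transposition of the $z_i$ is $\sigma_a$ with $Q(a)=1$, and moves two-torsion elements only by multiples of
$2a$. A sign change is the reflection in a unit vector, whose class has order two and $q=1/2$, so it acts as
$s$. Inserting this and the sign $\det t$ in~\eqref{eq:epsII} gives~\eqref{eq:match}.

It remains to find a $t$ for which this common value is $-1$. If two entries in one of the two triples of $w$
agree up to sign, a signed transposition fixes $w$ and has the required property. Otherwise, we may take
$w=(0,1,2;0,1,2)$. The simultaneous rotation $(a,b,c)\mapsto(a,c,-b)$ of both triples then has
$\operatorname{sgn}t=1$ and $k=2$. Thus~\eqref{eq:goal} holds for every kernel in both frames, and the proof
of~\eqref{eq:main} is complete.

\section{Discussion of results}
\label{sec:discussion}

The symmetry and the charge lattice are a complete set of invariants for the worldsheet theories
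of~\cite{PT}. This is a stronger check of the proposed dualities than the closure of the lattices, because a
splitting in only one frame would have spoiled the pairing of islands. The computations of $\widehat G$ in
different frames are independent and do not assume any duality. They nevertheless give the same index
throughout each of the twenty duality orbits of symmetries.

\paragraph{Other constructions.}
We have kept the restriction to level-matched symmetries and to shifts of exact order $n$. The six anomalous
Leech classes, shifts of smaller order, and type II coinvariant lattices that are not primitive in $E_8$ are not
covered. For the anomalous classes the fusion group no longer has the form~\eqref{eq:A}, so the argument with
null lines would have to be modified.

\paragraph{Nonperturbative data.}
Our equivalences concern the worldsheet. They do not determine discrete theta angles, the gravitational
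thresholds, or the physics at cusps outside the Atkin--Lehner orbit. The sign~\eqref{eq:match} specifies which
isometries of the charge lattice extend, up to an overall sign, to symmetries of the worldsheet theory. Its
agreement in two frames suggests comparing the full discrete symmetry groups of dual islands.

\appendix

\section{Isometries of the discriminant forms}
\label{app:forms}

The group $O(A_N)$ is the product of the groups $O(A_{N,p})$. For the lattices in Table~\ref{tab:het}, the
possibilities are as follows.
\begin{itemize}
\item A cyclic part of odd prime order has isometry group $\{\pm1\}$.
\item For $(4,2,6)$, $(4,2,8)$, $(8,2,8)$, $(4,2,16)$, $(6,0,6)$ and $(10,0,10)$, the two-part is $\Z_2^2$,
with exactly one element of $q=1/2$. The only nontrivial isometry exchanges the other two nonzero elements.
\item For $(4,0,6)$ and $(6,0,12)$, the two-part is $\Z_2\times\Z_4$. An element is determined up to sign by its
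order and its value of $q$, and the group is $\{\pm1\}$. The three-part of $(6,0,12)$ is a hyperbolic plane,
with group $\Z_2^2$.
\item The remaining parts for the hexagonal lattices are $\Z[\omega]$ modulo $2$, $4$ or $3\sqrt{-3}$, with $q$
proportional to the norm. The elements with the same $q$ as $1$ are the images of the sixth roots of unity.
The groups are the images of the symmetries of the hexagon, of orders 6, 12 and 12.
\item The remaining parts for the square lattices are $\Z[i]$ modulo $3$, $4$ or $5$. The elements with the same
$q$ as $1$ are $\pm1,\pm i$, and each group has order 8.
\end{itemize}
In all cases $O(F)$ acts faithfully, and comparing orders gives the indices in the table.

\section{Elements of the Conway group}
\label{app:conway}

We use the standard descriptions of the subgroups of $\Co_0$ in~\cite{Atlas,CS}.

\paragraph{Signed permutations.}
The group $\Co_0$ contains the permutations $\pi\in M_{24}$ and the sign changes on words of the Golay code
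$\cC$. A signed permutation assigns a sign to each cycle of $\pi$, and a negative $d$-cycle contributes
$d^{-1}(2d)$ to the frame shape. Since $\cC$ is self-dual, the possible patterns are those with an even number
of negative cycles in each word of the invariant subcode $\cC^\pi$.

Conjugation by sign changes adds elements of $(1+\pi)\cC$ to the word of signs and preserves the pattern. If
$\pi$ has $2\ell$ cycles, the patterns form a space of dimension $2\ell-\dim\cC^\pi$, while $(1+\pi)\cC$ has
codimension $\dim\cC^\pi$ in $\cC$. Hence $\dim\cC^\pi\geq\ell$. When equality holds, signed permutations over
$\pi$ with the same pattern are conjugate by sign changes.

\paragraph{The class $-16B$.}
Take $\pi$ of cycle type $1^2\,2\,4\,8^2$. An invariant word has weight divisible by four, so it is a union of
blocks, where the four blocks are the three long cycles and the remaining four points. There are no words of
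weight four, and hence $\dim\cC^\pi=3$. Since $\pi$ lies in a subgroup $M_{12}$, it fixes a dodecad. The
invariant words are therefore the unions of an even number of blocks.

We may thus make all cycles negative except the two fixed points. This gives the class $-16B$, with $F$ in the
plane of the two fixed coordinates. The centralizer of $\pi$ has order 16 in $M_{24}$ and order 8 in $M_{23}$,
so one of its elements exchanges these coordinates. It preserves the pattern, and so commutes with $g$ after a
change of signs. It then preserves the orientation of $F$, and acts as a rotation of order four.

\paragraph{The class $12G$.}
Take $\pi$ of cycle type $1^2\,2^2\,3^2\,6^2$, acting as $(\infty)(0)(1\,2)(3\,4)$ on the six points fixed by
$\pi^2$. The octad $O_i$ through the five of these points other than $i$ is completed by a three-cycle $c_i$ of
$\pi^2$. The $c_i$ are distinct, since two octads share at most four points. The $O_i$ are therefore a basis of
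$\cC^{\pi^2}$, which is self-dual of length twelve. Hence $\cC^\pi$ has the basis
$O_\infty,O_0,O_1+O_2,O_3+O_4$, and its dimension is half the number of cycles.

The pattern in which only $\infty$ and $c_0$ are positive is allowed, and gives the class $12G$. Since $M_{23}$
has one class of order six, some permutation inverts $\pi$ and fixes $\infty$. It also preserves $0$ and $c_0$,
and hence the pattern. Thus $g$ is conjugate to $g^{-1}$.

\paragraph{The classes $-12D$ and $-12K$.}
The pointwise stabilizer of $F=(4,2,4)$ is $PSU_6(2)$, and adjoining the rotation of $F$ gives $PGU_6(2)$, with
quotient measured by the determinant. The involution $g^6$ has frame shape $1^{-8}2^{16}$, so its trace on $N$
is $-10$. This identifies it as a unitary transvection. A lift of $g$ to $SU_6(2)$ therefore has exactly one
Jordan block of size three, and its other blocks have size one or two.

The eigenvalue of the unique large block lies in $\mathbb F_4$. The cube of the semisimple part is a scalar,
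and is hence $1$, so all eigenvalues lie in $\mathbb F_4$. One of the smaller blocks then splits off as an
orthogonal summand. Multiplication of that summand by a primitive cube root of unity commutes with $g$ and has
nontrivial determinant. It induces the required rotation of $F$.

\end{document}
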